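\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Aff}{\mathrm{Aff}_1}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Finite group schemes of small essential dimension}
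\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all finite group schemes of essential dimension one over an arbitrary field. Over an algebraically closed field of any positive characteristic, we also classify the infinitesimal group schemes of essential dimension two whose Lie algebra is two dimensional. As a consequence, the $p$-torsion of a general supersingular abelian surface has essential dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group scheme over a field $k$ of characteristic $p\ge 0$. Its essential dimension $\ed_k(G)$ is the least $d$ such that every $G$-torsor over an extension field of $k$ descends to a subfield of transcendence degree at most $d$ over $k$. Tossici and Vistoli \cite[Theorem 1.2]{TV} proved that $\ed_k(G)\ge\dim\lie(G)$. Fakhruddin \cite[Theorem 1.1]{Fak} proved that $G$ embeds in $PGL_2$ if $\ed_k(G)=1$, and listed the infinitesimal $G$ of essential dimension one. Our first result completes this classification.

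\begin{thm}\label{thm:one}
For a non-trivial finite group scheme $G$ over any field $k$, the following are equivalent.
\begin{enumerate}
\item $\ed_k(G)=1$.
\item $G$ has an embedding in $PGL_{2/k}$ which lifts to $GL_{2/k}$, and $\dim\lie(G)\le1$.
\item $G$ is the inner twist, by a $G_0$-torsor over $k$, of one of the following group schemes $G_0$:
\begin{enumerate}[\upshape(a)]
\item $\mu_n$, with $n\ge2$;
\item $\ker(f)\rtimes\mu_n$, where $p>0$, $n\ge 1$ is prime to $p$, $f\in k[x]$ is an additive polynomial of degree $>1$ whose exponents are mutually congruent modulo $n$, and $\mu_n$ acts on $\ker(f)\subset\G_a$ by multiplication;
\item the $n$-torsion of the norm one torus of a separable quadratic extension of $k$, with $n\ge3$ odd;
\item $\mu_n\rtimes\Z/2\Z$, with $n\ge3$ odd and $\Z/2\Z$ acting by inversion;
\item the \'etale subgroup of $SL_{2/k}$ defined by $g_{ij}^q=g_{ij}$, where $p=2$ and $q=2^r\ge4$.
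\end{enumerate}
\end{enumerate}
\end{thm}

For constant groups, the equivalence of (1) and (2) is due to Ledet \cite{Le} and the list to Chu, Hu, Kang and Zhang \cite{CHKZ}. Fakhruddin proved the equivalence when $G$ is infinitesimal, and when $k$ is perfect and $G$ has constant \'etale quotient \cite[Theorems 1.1 and 4.1]{Fak}. The general case, including that of non-constant \'etale groups, is the problem left open in \cite[\S4.1]{Fak}.

The infinitesimal groups of essential dimension one are those for which $\ed_k(G)=\dim\lie(G)=1$. Our second result describes the next case of equality in the bound of Tossici and Vistoli.

\begin{thm}\label{thm:two}
Let $k$ be algebraically closed of characteristic $p>0$ and let $G$ be an infinitesimal group scheme over $k$ with $\dim\lie(G)=2$. Then $\ed_k(G)=2$ if and only if
\begin{enumerate}
\item $G$ embeds in $GL_{2/k}$, or
\item $G$ is an extension of $\alpha_{p^m}$ by $\alpha_{p^n}$ for some $m,n>0$.
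\end{enumerate}
In all other cases $\ed_k(G)\ge3$.
\end{thm}

The extension in (2) need not be central. For $p>2$ the groups in (1) are $\mu_{p^m}\times\mu_{p^n}$ and the semidirect products $\alpha_{p^n}\rtimes\mu_{p^m}$ (Remark \ref{rem:list}). In \S\ref{sec:app} we compute some essential dimensions equal to three and prove new cases of a conjecture of Tossici \cite{To}. We do not classify all finite group schemes of essential dimension two: our method needs $G$ to be infinitesimal and its Lie algebra to be two dimensional.

\smallskip

Theorem \ref{thm:one} rests on a linearisation lemma which produces the representation in (2) directly. For Theorem \ref{thm:two} we use the minimal model program for surfaces, as Duncan \cite{Du} did for finite groups of essential dimension two in characteristic zero. For infinitesimal groups we do not have smooth equivariant models at our disposal, so we work with regular surfaces over an imperfect field; this is a two dimensional analogue of Brion's $G$-normal curves \cite{Br}. The Lie algebra gives an anticanonical divisor on such a surface. We make this divisor effective, using a variant of Fakhruddin's extension criterion \cite[Proposition 2.2]{Fak}, and bound its multiplicity at a fixed point by adjunction. The bound determines the structure of $G$.

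\subsection{}\label{conv}
Subgroups are closed subgroup schemes and torsors are fppf torsors. We write $\g=\lie(G)$, $\PP(W)$ for the space of lines in $W$, and $\Aff\subset GL_2$ for the group of maps $x\mapsto ax+b$. If $T$ is a $G$-torsor over a field $K\supset k$ and $X$ is a quasi-projective $G$-scheme, then the twist ${}^TX=(T\times X)/G$ carries an action of the inner twist ${}^TG$. Over $\bar K$ the pair $({}^TG,{}^TX)$ becomes isomorphic to $(G,X)$. The twist of a representation is a representation.

We refer to \cite{DG} for group schemes, and to \cite{Me} and \cite[Lemma 2.1]{TV} for the following standard facts.
\begin{enumerate}[(E1)]
\item If $G$ acts generically freely on a representation $W$, or on $\PP(W)$, then $\ed_k(G)$ is at most the dimension of this variety. (Over an infinite field, rational points are dense in its twists.)
\item If $V$ is a generically free representation, then $k(V)$ contains a $G$-stable subfield of transcendence degree at most $\ed_k(G)$ on which $G$ acts freely. (Descend the torsor $\spec k(V)\to\spec k(V)^G$.)
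\item Essential dimension does not increase on passing to a subgroup of $G$ or an extension of $k$. If $G$ lies in a special group $H$, such as $\Aff$ or a group of Witt vectors, then $\ed_k(G)\le\dim H$.
\end{enumerate}

\section{Preliminary results}

\subsection{A linearisation criterion}
For constant groups the next lemma underlies Ledet's theorem. The polynomial $\Phi$ in our proof comes from the classical proof of L\"uroth's theorem.

\begin{lem}\label{lem:lin}
Let $V$ be a representation of a finite group scheme $G$ over a field $k$, and let $F\subset k(V)$ be a $G$-stable subfield of transcendence degree one over $k$. Then $F$ is equivariantly isomorphic to $k(\PP(W))$ for a two dimensional representation $W$ of $G$.
\end{lem}

\begin{proof}
By the generalised L\"uroth theorem, $F=k(f_0/f_1)$ with $f_0,f_1\in k[V]$ coprime and linearly independent. Put
\[
\Phi=f_0\otimes f_1-f_1\otimes f_0\in k[V]\otimes k[V]=k[V\times V].
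\]
The kernel of $k(V)\otimes_kk(V)\to k(V)\otimes_Fk(V)$ is generated by the elements $h\otimes1-1\otimes h$ with $h\in F$, so it is stable under the diagonal action of $G$. It is also generated by $\Phi$. A divisor of $\Phi$ involving only one set of variables would divide both $f_0$ and $f_1$. So by unique factorisation this kernel meets $k[V\times V]$ in the ideal $(\Phi)$, which is therefore $G$-stable.

Let $R=\OO(G)$ and let $g\in G(R)$ be the universal element. Then $g\Phi=u\Phi$ for some $u\in R\otimes k[V\times V]$. The leading form of $\Phi$ has coefficients in $k$, so it is not a zero divisor in this ring. As $g$ does not raise degrees, $u\in R$. Thus the line $k\Phi$ is $G$-stable. Hence so is the span of the contractions of $\Phi$ with linear forms on the second factor, and this span is $\langle f_0,f_1\rangle$. Take $W$ to be its dual.
\end{proof}

\subsection{Infinitesimal group schemes with small Lie algebra}
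Here $p>0$. We often use that a homomorphism from an infinitesimal group is an embedding if its differential is injective.

\begin{lem}\label{lem:add}
Let $N$ be an infinitesimal group over a field $k$ with $\dim\lie(N)=1$. If, over some extension of $k$, there is a homomorphism from $N$ to a vector group with non-zero differential, then $N\cong\alpha_{p^n}$ for some $n>0$.
\end{lem}

\begin{proof}
The space $\Hom(N,\G_a)$ of primitive elements of $\OO(N)$ commutes with field extension. So some $N\to\G_a$ defined over $k$ has non-zero differential, and is thus an embedding.
\end{proof}

\begin{lem}\label{lem:str}
Let $k$ be algebraically closed and $G$ infinitesimal with $\dim\g=2$.
\begin{enumerate}
\item If $G$ is an extension of a diagonalisable group by $\alpha_{p^n}$, $n>0$, then $G$ embeds in $GL_2$.
\item If $\g$ is not abelian, then $G$ embeds in $\Aff$.
\item If $\g$ is abelian, then either $G\subset\G_m^2$, or $G$ is unipotent, or the Frobenius kernel of $G$ is $\mu_p\times\alpha_p$ with $\mu_p$ central in $G$.
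\end{enumerate}
\end{lem}

\begin{proof}
(1) The extension splits \cite[IV, \S2, 3.5]{DG}, so $G=\alpha_{p^n}\rtimes\mu_{p^m}$. Choose an eigenvector $b\in\Hom(\alpha_{p^n},\G_a)$ for $\mu_{p^m}$ with non-zero differential, say $b(sus^{-1})=\chi(s)b(u)$. Then
$us\mapsto s\left(\begin{smallmatrix}\chi(s)&b(u)\\0&1\end{smallmatrix}\right)$ is an embedding.

(2) The centre of $\g$ is zero, so the adjoint representation embeds $G$ in the automorphism group of the Lie algebra $\g$, which is $\Aff$.

(3) The Frobenius kernel $G_1$ is commutative, so it is the product of a multiplicative and a unipotent group. The successive quotients of the Frobenius filtration of $G$ embed in Frobenius twists of $G_1$. Hence $G$ is unipotent if $G_1$ is. Likewise $G$ is multiplicative if $G_1$ is \cite[IV, \S1, 4.5]{DG}, and then $G\subset\G_m^2$. Otherwise $G_1=\mu_p\times\alpha_p$. There is no non-zero homomorphism $\mu_p\to\alpha_p$ over any base, so $\mu_p$ is normal in $G$. It is central because $\aut(\mu_p)$ is \'etale.
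\end{proof}

\subsection{Anticanonical divisors on regular surfaces}\label{sec:surf}
Let $S$ be a regular, projective, geometrically integral surface over a field $K$, with dualising sheaf $\omega_S$ and Picard number $\rho(S)$. Intersection numbers and Euler characteristics are taken over $K$. An integral curve $C\subset S$ is \emph{exceptional} if $C^2<0$ and $\omega_S\cdot C<0$. Such a curve can be contracted, and the result is again regular and projective \cite[Theorem 27.1]{Li69}. If $S$ has no exceptional curve and $\omega_S$ is not nef, then either $\rho(S)=1$, or $\rho(S)=2$ and there is a morphism $\pi:S\to B$ to a curve with $\pi_*\OO_S=\OO_B$ and $\omega_S^{-1}$ relatively ample. For these results see \cite[Theorem 1.1]{Ta} and \cite[\S\S2--3]{BFSZ}. We call such a $\pi$ a \emph{conic bundle}.

\begin{prop}\label{prop:num}
Let $\Delta$ be an effective anticanonical divisor on $S$. Assume that $\rho(S)=1$, or that $\pi:S\to\PP^1_K$ is a conic bundle and no component of $\Delta$ is a section of $\pi$.
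\begin{enumerate}
\item If a curve $Z\cong\PP^1_K$ has coefficient at least $3$ in $\Delta$, then $Z^2=1$.
\item Let $x\in S(K)$ satisfy $\mult_x\Delta\ge4$. Then $\Delta=2C$ near $x$, for an integral curve $C$ with $\mult_xC=2$. Its strict transform $C'$ on the blow-up of $x$ has $\chi(\OO_{C'})=2$, and $L=H^0(C',\OO_{C'})$ is a quadratic extension of $K$. Moreover, either
\begin{enumerate}[\upshape(a)]
\item $\rho(S)=1$ and $C^2=2$, or
\item $C$ is a fibre of $\pi$ and $\Delta=\Gamma+2C$, where $\Gamma$ is isomorphic over $\PP^1_K$ to $\PP^1_{L_1}$ for a quadratic extension $L_1$ of $K$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
For an integral curve $C$ put $h(C)=[H^0(C,\OO_C):K]$. This number divides $\chi(\OO_C)$ and the degree of any line bundle on $C$. We have $\chi(\OO_C)\le h(C)$, and $h(C)=1$ if $C$ has a $K$-point. By adjunction,
\begin{equation}\label{eq:adj}
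2\chi(\OO_C)=C\cdot(\Delta-C).
\end{equation}
Suppose that $C$ has multiplicity $m\ge1$ at a $K$-point. Its strict transform $C'$ has degree $m$ on the exceptional curve, so
\[
\chi(\OO_C)+m(m-1)/2=\chi(\OO_{C'})\le h(C')\le m .
\]
Thus $m\le3$ if $\chi(\OO_C)=0$, and $m\le2$ if $\chi(\OO_C)=1$. If $\chi(\OO_C)=1$ and $m=2$, then $\chi(\OO_{C'})=h(C')=2$, and so $C^2=C'^2+4$ is even.

Suppose that $\rho(S)=1$, so any two curves have positive intersection. In (1), equation \eqref{eq:adj} gives $2\ge2Z^2$, so $Z^2=1$. In (2), let $C$ be a component of $\Delta$ through $x$, of multiplicity $m$. If $\Delta=C$ then $\chi(\OO_C)=0$ and $m\le3$, contrary to assumption. So $\chi(\OO_C)=1$ by \eqref{eq:adj}. Write $\Delta=aC+R$ with $C\not\subset R$, and put $r=\mult_xR$. Then
\[
2\ge(a-1)C^2+mr,\qquad am+r\ge4 .
\]
These inequalities exclude $m=1$. So $m=2$ and $C^2$ is even, and they force $a=2$, $r=0$ and $C^2=2$.

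Now let $\pi$ be a conic bundle. The generic fibre has arithmetic genus zero, so $\Delta$ has degree $2$ on it. As $\rho(S)=2$, the fibre over a closed point of degree $e$ is $jC$ with $C$ integral. Then $e=j\chi(\OO_C)$ by \eqref{eq:adj}, while $e$ divides $h(C)$. Hence $j=1$ and $\chi(\OO_C)=e$. A curve of degree one over the base is a section, so
\[
\Delta=\Gamma+\pi^*\delta
\]
with $\Gamma$ integral of degree $2$ over the base and $\delta\ge0$. By \eqref{eq:adj},
\[
\deg\delta=\chi(\OO_\Gamma)\le h(\Gamma)\le2 .
\]
So the hypothesis of (1) never holds. For (2), let $C$ be the fibre through $x$; it has $\chi(\OO_C)=1$. If $x\in\Gamma$, then $\deg\delta\le1$ and $\mult_x\Gamma\cdot\mult_xC\le2$, whence $\mult_x\Delta\le3$. So $x\notin\Gamma$, and we must have $\pi^*\delta=2C$, $\mult_xC=2$ and $h(\Gamma)=2$. With $L_1=H^0(\Gamma,\OO_\Gamma)$, the map $\Gamma\to\PP^1_{L_1}$ is finite and birational, hence an isomorphism.
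\end{proof}

\section{Proofs of the main theorems}

\subsection{Essential dimension one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
A non-trivial $G$ cannot act freely on $\spec k$, and $k$ is algebraically closed in $k(V)$. So (E2) shows that $\ed_k(G)\ge1$. If equality holds, (E2) and Lemma \ref{lem:lin} give a generically free action on $\PP(W)$ with $W$ a two dimensional representation. Then $G\to PGL(W)$ is an embedding and $\g$ injects into a tangent space of $\PP(W)$. Thus (1) implies (2).

Conversely, assume (2), and let $W$ be the given representation. A non-trivial element of $G(\bar k)$ has finitely many fixed points on $\PP(W)$, and a generator of $\g$, if $\g\neq0$, has finitely many zeros. So the action is generically free, and (1) follows from (E1).

Condition (2) is preserved by inner twists, since we may twist $W$. The groups (a) and (b) lie in $\Aff$. The group (c) acts on the quadratic extension by multiplication, the group (d) is generated by the matrices $\mathrm{diag}(\zeta,\zeta^{-1})$ and the transposition, and (e) is given in $SL_2$. In each case the intersection with the scalars is trivial and the Lie algebra has dimension at most one. So (3) implies (2).

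It remains to deduce (3) from (2). There are three cases.

\smallskip
\emph{$W$ is reducible.} After tensoring $W$ with a character we have $G\subset\Aff$. Let $\mu_n$ be the image of $G$ in $\G_m$. Write $G\cap\G_a=\ker(f)$, with $f$ monic and additive of degree $d$. This subgroup is stable under $\mu_n$, so $f(ax)=a^df(x)$ for $a\in\mu_n$. In other words, the exponents of $f$ are mutually congruent modulo $n$. Put $G_0=\ker(f)\rtimes\mu_n$.

The map $(a,b)\mapsto(a,f(b))$ identifies $G/\ker(f)$ with the graph of a cocycle of $\mu_n$ with values in the character $a^d$. As $\mu_n$ is linearly reductive, the cocycle is a coboundary. So for some $c\in k$,
\[
G=\{x\mapsto ax+b\ :\ a^n=1,\ f(b)=(1-a^d)c\}.
\]
The translations by the solutions of $f(\gamma)=c$ form a $\ker(f)$-torsor and conjugate $G_0$ to $G$. Hence $G$ is an inner twist of $G_0$. If $d=1$ we are in case (a). Suppose that $d>1$ and $p\mid n$. Since $\dim\lie(G_0)\le1$, the group $\ker(f)$ is \'etale, so the exponent $1$ occurs in $f$. Then $d\equiv1\pmod p$, which is absurd. So for $d>1$ we are in case (b).

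\smallskip
\emph{$W$ is irreducible but not absolutely irreducible.} Then $L=\End_G(W)$ is a quadratic field extension of $k$, and $G$ embeds in $(R_{L/k}\G_m)/\G_m$. If $L/k$ were inseparable, this group would be unipotent and $G$ would fix a non-zero vector of $W$. So $L/k$ is separable and $G$ is the $n$-torsion of the norm one torus for some $n$. The Galois group acts by $-1$ on the character group $\Z/n\Z$ of $G_L$, so the weights of $W_L$ are $\chi$ and $\chi^{-1}$. Since $G$ is faithful on $\PP(W)$, the character $\chi^2$ generates $\Z/n\Z$. Thus $n$ is odd and we are in case (c).

\smallskip
\emph{$W$ is absolutely irreducible.} We first show that, over $\bar k$, the subgroup $G\subset PGL_2$ is conjugate to the image of a group $G_0$ of type (d) or (e).

Suppose that $G_{\bar k}$ has a non-trivial normal subgroup $A$ which is unipotent or diagonalisable. The unipotent case cannot occur, since $W^A$ would be a stable line. So $A$ has two eigenlines, which $G$ permutes non-trivially. After conjugation, $G$ is generated by a subgroup $\mu_n\subset\G_m$ and $z\mapsto1/z$. The involution inverts $\mu_n$ and exchanges the eigenlines. So the weights of $\mu_n$ on $W$ are $\chi^{\pm1}$, and as before $n$ is odd. This is type (d).

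Such an $A$ exists if $G$ is not \'etale (take the Frobenius kernel) or if $G(\bar k)$ is dihedral. For the remaining groups we use Dickson's classification (see \cite{Fab}). It shows that a non-dihedral finite subgroup of $PGL_2(\bar k)$ with no fixed point on $\PP^1$ contains a Klein four-group if $p\ne2$, and is conjugate to $PGL_2(\F_q)=SL_2(\F_q)$ with $q=2^r\ge4$ if $p=2$. For $p\neq2$, a Klein four-group in $GL_2$ contains $-1$, so this case is excluded. The other case is type (e).

The scheme $T$ of elements of $PGL_{2/k}$ conjugating $G_0$ to $G$ is thus a torsor under the normaliser $N$ of $G_0$.

In type (d), $N$ normalises $\mu_n=\{g\in G_0:g^n=1\}$, so it preserves the fixed scheme $\{0,\infty\}$ and lies in $\G_m\rtimes\Z/2\Z$. It follows that $N=\mu_{2n}\rtimes\Z/2\Z=G_0\times\mu_2$. So $G$ is the inner twist of $G_0$ by $T/\mu_2$.

In type (e), $N(\bar k)$ preserves the set $\PP^1(\F_q)$ of fixed points of involutions, so it equals $G_0(\bar k)$. Also, $\lie(N)$ consists of $G_0$-invariant vector fields on $\PP^1$. It is zero because $G_0$ preserves no effective divisor of degree two. So $N=G_0$, and $G$ is the inner twist of $G_0$ by $T$.
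\end{proof}

\subsection{An equivariant minimal model}
For the rest of this section, $k$ is algebraically closed and $G$ is infinitesimal with $\dim\g=2$. Call $G$ \emph{standard} if it satisfies (1) or (2) of Theorem \ref{thm:two}. If $G$ becomes standard over an extension of $k$, then it is standard: spread out the embedding or the exact sequence over a finitely generated $k$-algebra and specialise to a $k$-point.

We first check that standard groups have $\ed_k(G)\le2$, so that equality holds. If $\g$ is not abelian, use Lemma \ref{lem:str}(2) and (E3). If $G\subset GL_2$ and $\g$ is abelian, then $\g$ is spanned by $1$ and a non-scalar matrix $e$. So $G$ acts freely on the vectors which are not eigenvectors of $e$, and (E1) applies. Finally, let $G$ be an extension of $\alpha_{p^m}$ by $\alpha_{p^n}$. By \cite[Lemma 3.4]{TV}, each $G$-torsor descends to transcendence degree at most $\ed_k(\alpha_{p^m})+\ed_F(N)$, for some form $N$ of $\alpha_{p^n}$ over an extension $F$ of $k$. By Lemma \ref{lem:add}, $N\cong\alpha_{p^n}$, so this sum is $2$.

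From now on assume that $\ed_k(G)=2$. We must show that $G$ is standard. By Lemma \ref{lem:str} we may assume that we are in one of two cases:
\begin{itemize}
\item[(U)] $G$ is unipotent;
\item[(M)] the Frobenius kernel of $G$ is $\mu\times\alpha_p$, with $\mu\cong\mu_p$ central in $G$.
\end{itemize}
Fix a generically free representation $V$. In case (M) we choose it so that $\mu$ acts by scalars. To do so, take the summand of the regular representation on which $\mu$ has weight one. Its restriction to $\alpha_p$ is a non-zero injective module, so it is faithful for the Frobenius kernel and hence for $G$. Let $V$ be a sum of sufficiently many copies of it.

Let $K=k(V)^G$, let $T=\spec k(V)$ be the generic torsor, and put
\[
G'={}^TG,\qquad\g'=\lie(G'),\qquad V'={}^TV,\qquad P=\PP(V'\oplus K).
\]
It suffices to show that $G'_{\bar K}$ is standard. In case (M), $\mu$ is also a central subgroup of $G'$ and acts on $V'$ by scalars.

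A \emph{model} is a regular projective surface $S$ over $K$ with a generically free action of $G'$ and an equivariant dominant rational map $\psi:P\dashrightarrow S$. A model is geometrically integral. If $D_1,D_2$ is a basis of $\g'$, then $D_1\wedge D_2$ is a non-zero rational section of $\omega_S^{-1}$ which is regular on the smooth locus of $S$. Let $\Delta=\Delta_S$ be its divisor.

Since $G'$ is infinitesimal, its action is given by a map of sheaves $\OO_S\to\OO(G')\otimes\OO_S$. It therefore descends along any morphism $f:S\to S_1$ with $f_*\OO_S=\OO_{S_1}$. In particular, contracting an exceptional curve gives a model, and $\Delta$ is compatible with push-forward. Blowing up a fixed $K$-point also gives a model.

\begin{prop}\label{prop:model}
There is a model $S$ without exceptional curves such that $\Delta_S$ is effective and each of its reduced components is $G'$-stable and geometrically irreducible.
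\end{prop}

\begin{proof}
\emph{Step 1: a first model.} By (E2) there is a smooth affine surface $X_0$ over $k$ with a free $G$-action and an equivariant inclusion $k(X_0)\subset k(V)$. Let $Y$ be a projective surface with function field $k(X_0)^G$. Only finitely many prime divisors of $\PP(V\oplus k)$ are mapped to points of $Y$. By Abhyankar's inequality, the valuation of each of them restricts to a valuation of $k(Y)$ whose residue field is transcendental over $k$. So, after modifying $Y$, no prime divisor is mapped to a point. Shrink $X_0$ so that it maps to $Y$, embed it equivariantly in a representation $V_0$, and let $X$ be its closure in $\PP(V_0\oplus k)\times Y$.

Let $U\subset V$ be a dense open subset on which $G$ acts freely. The surface ${}^TX$ is the generic fibre of $(U\times X)/G\to U/G$, and the morphism from $(U\times X)/G$ to the stack $[X/G]$ is smooth. Normalisation and blowing up the reduced singular locus commute with smooth base change and with localisation. So we may apply these operations alternately to $[X/G]$, and they induce the same operations on ${}^TX$. By Lipman's theorem \cite{Li78}, the latter surface becomes regular after finitely many steps. Each stack obtained is representable and projective over $BG$, so it is again the quotient of a projective $G$-scheme containing $X_0$. Replacing $X$ by the last of these, we get a model $S={}^TX$. It maps to $Y_K$, so by the choice of $Y$ the map $\psi$ sends no prime divisor of $P$ to a point.

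The divisor $\Delta$ is disjoint from ${}^TX_0$, where the surface is smooth and the action is free. Give an irreducible component of $[X/G]\smallsetminus[X_0/G]$ its reduced structure. It is then $[C/G]$ for an irreducible $G$-stable subscheme $C\subset X$. The twist ${}^TC$ is $G'$-stable and geometrically irreducible, and it is reduced by smooth base change. Every component of $\Delta$ is of this form. These properties of the components persist under contractions.

\emph{Step 2: making $\Delta$ effective.} Let $P^0$ be the domain of definition of $\psi$. If an integral curve $C\subset S$ meets $\psi(P^0)$, then $\psi^{-1}(C)$ is a non-empty divisor, so some prime divisor $Q\subset P$ dominates $C$. The extension of discrete valuation rings $\OO_{S,C}\to\OO_{P,Q}$ is faithfully flat, and $P$ is smooth over $K$. Hence $S$ is smooth at the generic point of $C$, and the coefficient of $C$ in $\Delta$ is non-negative.

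Write $\Delta=\Delta^+-\Delta^-$, with $\Delta^\pm$ effective and without common components. We have shown that $\Delta^-$ is disjoint from $\psi(P^0)$. Let $\ell\subset P^0$ be a general line and put $H=\psi(\ell)$. Then $H$ is a curve disjoint from $\Delta^-$. The non-zero effective divisor $\psi^*H$ has positive degree on $\ell$, so $H^2>0$. By the Hodge index theorem, the components of $\Delta^-$ have negative definite intersection matrix. If $\Delta^-\neq0$, then
\[
\omega_S\cdot\Delta^-=(\Delta^-)^2-\Delta^+\cdot\Delta^-<0,
\]
so some component of $\Delta^-$ is exceptional. Contract it. The image of $H$ has the same properties on the new model, so we may repeat until $\Delta$ is effective. Finally, contract exceptional curves as long as there are any; $\Delta$ remains effective.
\end{proof}

\subsection{Fixed points and fixed curves}
A model is smooth at each of its $K$-points, and along each smooth curve that it contains.

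\begin{lem}\label{lem:point}
If $G'$ fixes a $K$-point $x$ of some model and $\mult_x\Delta\le3$, then $G$ is standard.
\end{lem}

\begin{proof}
We work over $\bar K$. Let $\m$ be the maximal ideal at $x$ and let $N$ be the kernel of $G'\to GL(T_x)$. If $N$ is trivial we are done, so assume it is not. All elements of $\g'$ vanish at $x$, and the orders of vanishing of any basis add up to at most $3$. So $\lie(N)$ is one dimensional, and its generator vanishes to order exactly $2$. The action of $N$ on $\OO_x/\m^3$ gives a homomorphism to the vector group $\Hom(\m/\m^2,\m^2/\m^3)$ with non-zero differential. By Lemma \ref{lem:add}, $N\cong\alpha_{p^n}$.

In case (U), $G'/N$ is a non-trivial unipotent subgroup of $GL_2$, so it is some $\alpha_{p^m}$. In case (M), $\mu$ acts non-trivially on $T_x$, being linearly reductive. If it acted by scalars, the order of vanishing of any non-zero $\mu$-invariant vector field would be $\equiv1\pmod p$, which excludes order $2$. So $\mu$ has two distinct weights on $T_x$. Then $G'/N$ is diagonalisable, and Lemma \ref{lem:str}(1) applies.
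\end{proof}

In case (M), the fixed scheme $S^\mu$ of a model is regular. Indeed, at a point of $S^\mu$ we may choose regular parameters which are eigenvectors for $\mu$, and $S^\mu$ is cut out by those of non-trivial weight.

\begin{lem}\label{lem:curve}
In case (M), let $S$ be a model and let $Z\subset S^\mu$ be a $G'$-stable curve, equivariantly isomorphic to $\PP(W)$ for a two dimensional representation $W$ of $G'$.
\begin{enumerate}
\item If $\g'$ acts non-trivially on $Z$, then $G$ is standard.
\item If $\g'$ acts trivially on $Z$, then the coefficient of $Z$ in $\Delta$ is at least $p+1$, and $Z^2\ne1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The normal bundle of $Z$ is equivariantly isomorphic to $\OO(n)\otimes\chi$ for a character $\chi$ of $G'$, and $\mu$ acts non-trivially on it. As $\mu$ acts on $W$ by scalars, it acts by non-trivial scalars on $W$ or on $W\otimes\chi$. The image of $\g'$ in this representation contains a non-zero scalar and a non-scalar. So $G'$ embeds in $GL_2$.

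(2) We work over $\bar K$. At a point of $Z$ choose local coordinates $u,t$, with $t$ invariant under $\mu$ and $u$ an eigenvector defining $Z$. We may take $D_2=u\partial_u$ as a generator of $\lie(\mu)$. The function $D_1(t)$ is $\mu$-invariant and vanishes on $Z$, so it is divisible by $u^p$. Hence $u^{p+1}$ divides $D_1\wedge D_2$.

Suppose that $Z^2=1$. A resolution of $S_{\bar K}$ is then a smooth projective surface containing a smooth rational curve of self-intersection one. Such a surface is rational, and $|Z|$ identifies a neighbourhood of $Z$ with a neighbourhood of a line in $\PP^2$. The latter has finite complement, so $\g'$ extends to a Lie algebra of vector fields on $\PP^2$ vanishing on this line. On the complementary affine plane, each such field is a multiple of the Euler field plus a translation. The multiple is non-zero for $D_2$, because $D_2^p=D_2$. So $D_2$ commutes with no non-zero translation. This is impossible, since $\g'$ is abelian of dimension two.
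\end{proof}

\subsection{Essential dimension two}

\begin{proof}[End of the proof of Theorem \ref{thm:two}]
Let $S$ be the model given by Proposition \ref{prop:model}. We look for fixed points by restricting $\psi$ to linear subspaces, as in \cite[\S3]{Fak} and the appendix by Koll\'ar and Szab\'o to \cite{RY}.

In case (U), $P$ has a complete flag of $G'$-stable linear subspaces. A rational map to $S$ is defined at the generic point of any hyperplane, so successive restriction gives a fixed $K$-point of $S$. In case (M), restrict $\psi$ to the hyperplane $\PP(V')$, which is fixed pointwise by $\mu$. The closure of the image is geometrically integral, $G'$-stable and contained in $S^\mu$. So it is either a fixed $K$-point or a curve $Z$. In the latter case $Z$ is a component of $S^\mu$, hence regular, and by Lemma \ref{lem:lin} it is as in Lemma \ref{lem:curve}.

In all cases a non-zero element of $\g'$ vanishes at a smooth point of $S$. So $\Delta\neq0$ and $\omega_S$ is not nef. By \S\ref{sec:surf}, either $\rho(S)=1$ or there is a conic bundle $\pi:S\to B$. In the second case $G'$ acts on $B$, and by Lemma \ref{lem:lin} we have $B=\PP(W)$ for a representation $W$. Write $K(B)=K(t)$.

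\smallskip
\emph{Step 1: some component $\Sigma$ of $\Delta$ is a section of $\pi$.} The generic fibre is a regular conic with a rational point, so it is $\PP^1_{K(t)}$ and $\pi$ is generically smooth. As $\g'$ spans the generic tangent space of $S$, it acts non-trivially on $B$. So the kernel $N$ of the action of $G'$ on $B$ has $\dim\lie(N)\le1$. The group $N_{K(t)}$ acts faithfully on the generic fibre and fixes the point given by $\Sigma$. Hence it embeds in $\Aff$. By Lemma \ref{lem:add}, if $N$ is non-trivial and unipotent then $N\cong\alpha_{p^n}$.

In case (U) we have $G'/N\subset\G_a$, so $G$ is standard. In case (M), suppose first that $\mu$ acts non-trivially on $B$. Then $G'$ preserves the two weight spaces of $\mu$ in $W$, so $G'/N\subset\G_m$. The Frobenius kernel of $N_{\bar K}$ is then $\alpha_p$, so $N$ is unipotent and Lemma \ref{lem:str}(1) applies. If $\mu$ acts trivially on $B$, then Lemma \ref{lem:curve}(1) applies to $\Sigma\cong B$.

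\smallskip
\emph{Step 2: reduction to a single configuration.} We may now assume the hypotheses of Proposition \ref{prop:num}. Suppose that $G'$ fixes no $K$-point of $S$, so that we have the curve $Z$ above. The conclusion of Lemma \ref{lem:curve}(2) contradicts Proposition \ref{prop:num}(1). So $\g'$ acts non-trivially on $Z$, and $G$ is standard.

Suppose then that $x\in S(K)$ is fixed. By Lemma \ref{lem:point} we may assume that $\mult_x\Delta\ge4$, and we use the notation of Proposition \ref{prop:num}(2). Let $\tilde S$ be the blow-up of $x$, with exceptional curve $E=\PP(T_x)$. Near $E$ we have
\[
\Delta_{\tilde S}=3E+2C'.
\]
The curve $C'$ has no $K$-point, so $\Delta_{\tilde S}$ has multiplicity $3$ at every $K$-point of $E$. If $G'$ fixes one of these points, we conclude by Lemma \ref{lem:point}. This happens in case (U), and in case (M) if $\mu$ has distinct weights on $T_x$.

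So we may assume that we are in case (M) and that $\mu$ acts on $T_x$ by scalars. By Lemma \ref{lem:curve}(1) we may also assume that $\g'$ acts trivially on $E$. We show that this cannot occur.

\smallskip
\emph{Step 3: the case $\rho(S)=1$.} Here $C'^2=-2$ and $\chi(\OO_{C'})=2$, so $\omega_{\tilde S}\cdot C'=-2$. Contract the exceptional curve $C'$. The image $Z$ of $E$ is a component of the fixed scheme of $\mu$, so it is regular and isomorphic to $E$. Since $E\cdot C'=2$, the pull-back of $Z$ is $E+C'$, and $Z^2=1$. This contradicts Lemma \ref{lem:curve}(2).

\smallskip
\emph{Step 4: the conic bundle case.} Here $\Delta=\Gamma+2C$. As $C'$ is geometrically irreducible, $L/K$ is purely inseparable, so $p=2$. The schemes $E\cap C'$ and $\Gamma\cap C'$ have degree $2$ over $K$. The first is therefore $\spec L$, and the second is both $\spec L$ and $\spec L_1$, equivariantly. Thus $\Gamma=B_L$, and $\g'$ acts trivially on $L$ because it acts trivially on $E$.

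A local parameter of $B$ at $\pi(x)$ has non-zero image in $\m_x^2/\m_x^3$, on which $\mu=\mu_2$ acts trivially. Hence $\mu$ acts trivially on $B$, and so on $\Gamma$.

Let $Q$ be the generic fibre of $\pi$ and let $q=\Gamma\cap Q=\spec L(t)$. The three dimensional $K(t)$-space $M=H^0(Q,\OO(q))$ embeds $Q$ as a plane conic, and $M/K(t)$ is one dimensional over $L(t)$. The group $\mu$ acts on this quotient by a character, which is non-trivial because $\mu$ is faithful on $Q$. So $M=K(t)\oplus M_1$, where $M_1=\langle y,z\rangle$ is the part of weight one. The equation of $Q$ in $y,z$ is an eigenvector for $\mu$, so it has no linear terms. Its quadratic part defines the inseparable point $q$. The equation therefore has the form $ay^2+bz^2=c$.

Thus $Q$ is geometrically non-reduced. So $dt=0$ in $\Omega_{K(S)/K}$, and $\g'$ kills $t$. Since $\Gamma$ is $G'$-stable and $\mu$ is central, $\g'$ acts on $M_1\cong M/K(t)$. It acts $L(t)$-linearly, hence by scalars in the field $L(t)$.

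Finally, $\g'$ acts on $T_x$ by scalars in $K$. Let $D$ span the kernel of this action. Over $\bar K$ this kernel is $\lie(\alpha_2)$, so $D^2=0$. The scalar by which $D$ acts on $M_1$ is then zero. So $D$ kills $t$, $y$ and $z$, which generate $K(S)$. This contradiction completes the proof.
\end{proof}

\begin{rem}\label{rem:list}
Let $p>2$ and let $G\subset GL_2$ be infinitesimal with $\dim\g=2$. If $\g$ is abelian, it is spanned by $1$ and a matrix $e$ of trace zero. Then $G$ preserves the line $ke$ and, being connected, an eigenline of $e$. If $\g$ is not abelian, then $G$ embeds in $\Aff$. In both cases $G$ is an extension of a diagonalisable group by a subgroup of $\G_a$. By the splitting used in Lemma \ref{lem:str}(1), $G$ is $\mu_{p^m}\times\mu_{p^n}$ or $\alpha_{p^n}\rtimes\mu_{p^m}$.
\end{rem}

\section{Applications}\label{sec:app}

\subsection{Tossici's conjecture}
For a finite commutative unipotent group scheme $G$, let $n_V(G)$ be the least $n$ such that the $n$-th power of the Verschiebung $\mathsf V$ kills $G$. Conjecture 1.4 of \cite{To} predicts that $\ed_k(G)\ge n_V(G)$. Fakhruddin \cite[\S1]{Fak} showed that $n_V(G)\ge2$ implies $\ed_k(G)\ge2$.

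\begin{cor}\label{cor:toss}
Let $G$ be an infinitesimal commutative unipotent group scheme over any field of characteristic $p>0$, with $\dim\lie(G)\ge2$. If $n_V(G)\ge3$, then $\ed_k(G)\ge3$.
\end{cor}

\begin{proof}
By (E3) and the bound of Tossici and Vistoli, we may assume that $k$ is algebraically closed and $\dim\g=2$. A unipotent subgroup of $GL_2$ lies in $\G_a$, and a commutative extension of $\alpha_{p^m}$ by $\alpha_{p^n}$ is killed by $\mathsf V^2$. So $G$ is not standard.
\end{proof}

\subsection{Some finite group schemes of essential dimension three}
Let $k$ be algebraically closed of characteristic $p>0$.

\begin{ex}
Let $E$ be a supersingular elliptic curve. Then
\[
\ed_k(E[p]\times\alpha_p)=\ed_k(E[p]\times\mu_p)=3.
\]
Both groups are trigonalisable of order $p^3$, so the upper bound follows from \cite[Theorem 1.4]{TV}. Neither embeds in $GL_2$, since $E[p]$ is unipotent and is not killed by $\mathsf V$. The second is not unipotent. If the first were an extension of $\alpha_{p^m}$ by $\alpha_{p^n}$, it would have $\alpha_{p^2}$ as a subgroup or a quotient. But the kernel and cokernel of $\mathsf V$ on it are both $\alpha_p\times\alpha_p$. So Theorem \ref{thm:two} gives the lower bound.
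\end{ex}

\begin{ex}
Let $A$ be a supersingular abelian surface which is not superspecial. The Dieudonn\'e module of $A[p]$ is cyclic, with a basis of the form $e,\mathsf Fe,\mathsf Ve,\mathsf V^2e$ and with $\mathsf V^3e=0$ (see \cite{Pr}). So $n_V(A[p])=3$, and $e$ defines an embedding of $A[p]$ in the group of Witt vectors of length three. By Corollary \ref{cor:toss} and (E3), $\ed_k(A[p])=3$, as predicted by Tossici's conjecture.

The $p$-torsion of any other non-ordinary abelian surface contains $E[p]\times\alpha_p$ or $E[p]\times\mu_p$. Hence $\ed_k(A[p])\ge3$ for every non-ordinary abelian surface $A$.
\end{ex}

\end{document}
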